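\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\la{\lambda}
\def\om{\omega}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{quest}[prop]{Question}

\title[The Riemann-Hilbert problem for KZ systems]{The Riemann-Hilbert problem for Knizhnik-Zamolodchikov systems is one-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent {\bf Abstract.} We reduce Hilbert's twenty-first problem for
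Knizhnik-Zamolodchikov systems to its classical version on the projective line.
A braid group representation with given exponents comes from such a system
exactly when it is Fuchsian on one line and satisfies explicit trace
identities. The result holds for all generalized braid groups and all
hyperplane arrangements. We deduce that the closure of the set of
Knizhnik-Zamolodchikov representations is the union of the components of the
representation variety which contain a representation of the reflection group.
We also show that every component of the variety of Knizhnik-Zamolodchikov
systems is generically periodic, and that its monodromy is algebraic in the
quantum parameters when there are no accessory parameters.

\bigskip

\noindent {\bf Keywords.} Knizhnik-Zamolodchikov, Riemann-Hilbert problem,
braid groups, reflection groups.

\bigskip

\noindent {\bf MSC 2020.} 32G34, 34M50, 20F36, 14J60.

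\section{Introduction}

Let $\mathcal{B}_n$ be the braid group on $n \geq 3$ strands, with Artin
generators $\sigma_1,\dots,\sigma_{n-1}$. A \emph{Knizhnik-Zamolodchikov
system}, or KZ system, is an integrable $\mathfrak{S}_n$-equivariant equation
$$
\dd f = \Big( \sum_{i<j} t_{ij}\, \frac{\dd z_i - \dd z_j}{z_i - z_j} \Big) f,
$$
where the $t_{ij}$ are constant endomorphisms of a finite-dimensional
representation of $\mathfrak{S}_n$. Its monodromy is a representation of
$\mathcal{B}_n$. We call the representations obtained in this way \emph{KZ
representations}. By the Kohno-Drinfeld theorem \cite{KOHNO87,DRINFELD} they
include the generic representations afforded by quantum groups.

Which representations are KZ? This is Hilbert's twenty-first problem for these
systems. One may first look for an obstruction in the underlying vector
bundles, and Marin proved in \cite{MARIN} that those of KZ systems are
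topologically trivial. The answer is known to be positive for unipotent
representations of the pure braid group and for those close to the trivial one,
by work of Aomoto, Hain and Kohno \cite{AOMOTO,HAIN,KOHNO88}. Further examples
come from middle convolution (see \cite{NEGAMI}). On the projective line, every
irreducible representation is the monodromy of a Fuchsian system, by the
theorem of Bolibrukh and Kostov (see \cite{AB}). The corresponding statement
for KZ systems is false (proposition \ref{propspin}), and to our knowledge no
general criterion was available. The main purpose of this work is to give one.

As in the classical problem, one has to choose exponents. This choice is a
\emph{Levelt structure} on the representation $\rho$: an equivariant
logarithmic extension of its flat bundle across the diagonals $z_i = z_j$ and
the blown-up triple diagonals. It amounts to two invariant filtrations of the
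space of $\rho$, and has residues $R_{ij}$, $R_{ijk}$. The simplest ones are
obtained by choosing a logarithm for each eigenvalue of $\rho(\sigma_1^2)$ and
of $\rho((\sigma_1\sigma_2)^3)$. In that case $2\ii\pi R_{12}$,
$2\ii\pi R_{34}$ and $2\ii\pi R_{123}$ are the resulting logarithms of
$\rho(\sigma_1^2)$, $\rho(\sigma_3^2)$ and $\rho((\sigma_1\sigma_2)^3)$.

\begin{theo} \label{theoBn}
An irreducible $r$-dimensional representation of $\mathcal{B}_n$ is KZ if and
only if it admits a Levelt structure such that
\begin{enumerate}
\item $\tr R_{123} = 3 \tr R_{12}$ and $\tr R_{123}^2 = 3 \tr (R_{123}R_{12})$;
\item $\frac{1}{r}\binom{n}{2}^2 (\tr R_{12})^2 = \binom{n}{3} \tr R_{123}^2
+ 6 \binom{n}{4} \tr (R_{12}R_{34}) - (n-3) \binom{n}{2} \tr R_{12}^2$;
\item on some affine line meeting the diagonals at distinct points $u_{ij}$,
it has a frame in which the connection is a Fuchsian system
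$\sum A_{ij}\, \dd u/(u-u_{ij})$, where $\sum A_{ij}$ has a single eigenvalue.
\end{enumerate}
One can then take $t_{ij} = A_{ij}$.
\end{theo}

Condition (3) is the classical Riemann-Hilbert problem with prescribed
exponents. Conditions (1) and (2) only involve four strands. They hold
automatically, for the natural choice of logarithms, when the relevant
eigenvalues generate a torsion-free group (proposition \ref{propgeneric}).

The proof has three steps. Step (1) is to restrict the flat bundle to a general
plane and to extend it to a rational surface. The trace identities say that
the Chern classes of the extension vanish, so the topological obstruction lives
on a compactification. Step (2) is to deduce from the Riemann-Roch theorem that
this extension is trivial as soon as it is trivial on one line. Step (3) is to
recover the system in all the variables, together with the action of
$\mathfrak{S}_n$.

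\medskip

None of this is special to the symmetric group. Let $\A$ be a finite set of
hyperplanes, with zero intersection, in a complex vector space $V$ of dimension
at least 2. Let $X = V \setminus \bigcup \A$, and let $W < \GL(V)$ be a finite
group which preserves $\A$ and acts freely on $X$. We let $P = \pi_1(X)$ and
$B = \pi_1(X/W)$. The main cases are a reflection group with its arrangement,
where $B$ is the generalized braid group of \cite{BMR}, and an arbitrary
arrangement with $W = 1$. Let $\om_H = \dd\alpha_H/\alpha_H$, where $\alpha_H$
is an equation of $H$. A KZ system on a representation $U$ of $W$ is a family
$t = (t_H)_{H \in \A}$ in $\End(U)$ such that $w t_H w^{-1} = t_{w(H)}$ and
$\sum t_H \om_H$ is integrable. We denote its monodromy by
$\rho_t : B \to \GL(U)$.

Theorem \ref{theoW} below is the general form of theorem \ref{theoBn}. There is
also a criterion which is local at infinity, and needs no trace identity. Let
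$Y$ be a $W$-equivariant De Concini-Procesi compactification of $X$ (see
section \ref{sectbord}).

\begin{theo} \label{theolocal}
A representation of $B$ is KZ if and only if its flat bundle has a
$W$-equivariant logarithmic extension to $Y$ which is trivial on each
one-dimensional closed stratum.
\end{theo}

These strata are projective lines. For $\mathcal{B}_n$ and the minimal
compactification, each of them carries at most three singular points.

The next result describes the set of all KZ representations.

\begin{theo} \label{theocomp}
The closure of the set of KZ representations in $\Hom(B,\GL_r(\C))$, for the
usual topology, is the union of the irreducible components which contain a
representation of $W$. Each such component has a dense Zariski open subset in
which all representations outside a nowhere dense closed analytic subset are
KZ.
\end{theo}

In the other direction, this comparison gives information on the systems
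themselves. The KZ systems on a given $U$ form an algebraic cone. By the
\emph{exponents} of $t$ we mean a list $\la \in \C^m$, $m = |\A| \dim U$, of
the eigenvalues of all the $t_H$, those of each $t_H$ being taken in any order.

\begin{theo} \label{theoKD}
Let $\K$ be an irreducible component of the variety of KZ systems on $U$.
\begin{enumerate}
\item The Zariski closure of the set of exponents of the members of $\K$ is a
finite union of linear subspaces of $\C^m$ defined over $\Q$.
\item Let $t$ lie outside a certain meagre subset of $\K$, let $\la$ be its
exponents, and $N$ the subspace in (1) which contains $\la$. For every $k$ in
a finite index subgroup of $N \cap \Z^m$, there is a KZ system with exponents
$\la + k$ and monodromy isomorphic to $\rho_t$.
\item Assume that a general member of $\K$ is determined by its exponents, up
to finitely many isomorphism classes. Then, for every $b \in B$, the function
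$t \mapsto \tr \rho_t(b)$ on $\K$ is an algebraic function of the
$q_j = \exp(2\ii\pi\la_j)$.
\end{enumerate}
\end{theo}

For instance, if a system can only be deformed by conjugating, rescaling and
adding scalars, then the differences between eigenvalues of its residues are
commensurable. For the systems attached to Lie algebras, algebraicity in $q$ is
usually obtained from quantum groups, and periodicity has been studied for many
particular families by Etingof and Varchenko \cite{EVAR}. Theorem \ref{theoKD}
derives both from integrability alone.

Some related results should be mentioned. The germ of theorem \ref{theocomp} at
the trivial representation is the theorem of \cite{HAIN,KOHNO88}; see also
\cite{KM}. Statement (1) of theorem \ref{theoKD} is an additive relative of the
density theorem of Esnault and Kerz \cite{EK}. For residues of rank one, a
quadratic form of the same shape as the one in theorem \ref{theoW} appears in
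the work of Panov and de Borbon \cite{PANOV,BP}, where the input is a weighted
arrangement instead of a representation. Finally, \cite{MARIN} asks whether KZ
bundles are trivial for every reflection group. They are, since
$(\C[V] \otimes U)^W$ is free over $\C[V]^W$ by Chevalley's theorem, and we
claim no novelty for this remark.

\medskip

Our criteria do not dispose of the one-dimensional problem, and the following
weaker form of the Riemann-Hilbert problem is not settled here.

\begin{quest}
Is every representation of $\mathcal{B}_n$ a subquotient of a KZ
representation?
\end{quest}

\section{Geometric preliminaries}

Let $Y$ be a smooth complex variety and $D$ a divisor with simple normal
crossings. For a component $F$ of $D$, we let $F^{\circ}$ denote the complement
in $F$ of the other components, and $\gamma_F$ a meridian around $F$. A
\emph{logarithmic extension} of a flat bundle on $Y \setminus D$ is a
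holomorphic vector bundle $E$ on $Y$ which extends it, such that in local
frames the connection is $\dd - \om$ with $\om$ logarithmic along $D$.

The residue of $\om$ along $F$ is an endomorphism $R_F$ of $E|_F$. Its
eigenvalues $\la$ are constant, and the eigenvalues of the monodromy of
$\gamma_F$ are the $\exp(2\ii\pi\la)$. On $F \cap F'$ the residues commute, and
$\tr(R_F R_{F'})$ is locally constant. We gather the classical facts that we
need.

\begin{prop} \label{propbase}
Consider a flat bundle on $Y \setminus D$, with monodromy $\rho$.
\begin{enumerate}
\item For each $F$, choose a determination of $\frac{1}{2\ii\pi}\log$ on the
spectrum of $\rho(\gamma_F)$. There is a unique logarithmic extension, the
\emph{Deligne extension}, whose residues have these values as eigenvalues.
Locally it has a frame in which $\om = \sum \Lambda_F \dd z_F/z_F$, where
$\Lambda_F = \frac{1}{2\ii\pi}\log\rho(\gamma_F)$. It varies holomorphically
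when $\rho$ and the $\Lambda_F$ do.
\item The logarithmic extensions across $F^{\circ}$ correspond, through orders
of growth, to the finite $\Z$-indexed filtrations of the local system on a
punctured tubular neighborhood of $F^{\circ}$. In particular, two of them
coincide if they do on one transversal disc. If $Y$ is a surface, extensions
across all the $F^{\circ}$ come from a unique logarithmic extension to $Y$.
\item Let $Y$ be projective and $E$ a logarithmic extension. Up to sign, the
Atiyah class $\at(E) \in H^1(Y,\Omega^1 \otimes \End E)$ is the image of
$(R_F)_F$ under the connecting map of the residue sequence. One has
$c_1(E) = \sum_F (\tr R_F) [F]$. If $Y$ is a surface and two components of $D$
meet at most once, then
$$
\ch_2(E) = \frac12 \sum_{F,F'} (F \cdot F') \tr(R_F R_{F'}).
$$
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite{DELIGNE}, II.5; the dependence on parameters is clear from
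the local frames. On a disc, (2) is Levelt's theory \cite{LEVELT}, see also
\cite{AB}. The general case follows, because parallel transport in the
directions tangent to $F$ shows that a logarithmic connection is locally pulled
back from a transversal disc. On a surface, the direct image across the
crossing points lies between two twists of a Deligne extension. It is coherent
and reflexive, hence locally free. For (3), see \cite{OHTSUKI} and \cite{EV},
appendix B, where residues have the opposite sign.
\end{proof}

The next lemma is standard in the theory of framed bundles on the plane.

\begin{lemma} \label{lemsurface}
Let $S$ be the blow-up of $\PP^2$ at finitely many points, and $\ell$ a line
which avoids them. Let $E$ be a vector bundle on $S$ such that $c_1(E) = 0$ and
$E|_{\ell}$ is trivial. Then $c_2(E) \geq 0$, with equality if and only if $E$
is trivial.
\end{lemma}

\begin{proof}
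Let $r$ be the rank of $E$. The bundle $E$ is trivial on all lines close to
$\ell$, and these cover an open subset of $S$. On such a line, $E(-\ell)$ and
$E^* \otimes K_S$ restrict to $\OO(-1)^r$ and $\OO(-3)^r$, so neither bundle
has a nonzero section. Hence $H^0(E)$ embeds in $H^0(E|_{\ell}) = \C^r$, and
$H^2(E) = 0$ by Serre duality. By the Riemann-Roch theorem,
$$
r - c_2(E) = \chi(E) \leq \dim H^0(E) \leq r.
$$
If $c_2(E) = 0$ we get a map $\OO^r \to E$ which is an isomorphism along
$\ell$. Its determinant vanishes on an effective divisor of class $c_1(E) = 0$,
that is nowhere. The converse is clear.
\end{proof}

\section{Representations of generalized braid groups}

We now use the general setting of the introduction. A representation $\rho$ of
$B$ is the same thing as a $W$-equivariant flat bundle on $X$. Unless stated
otherwise, $Z$ denotes a codimension 2 intersection of hyperplanes of $\A$. We
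let $n_H$ be the number of those contained in $H$. Recall that
$\sum t_H \om_H$ is integrable if and only if $t_Z = \sum_{H \supset Z} t_H$
commutes with $t_H$ whenever $H \supset Z$ (see \cite{KOHNO88}). In that case
$t_0 = \sum_H t_H$ commutes with all the $t_H$.

\subsection{Restriction to a plane}

Let $H_{\infty}$ be the hyperplane at infinity of $\PP(V \oplus \C)$, and let
$\overline{V}{}^{\circ}$ be the set of points of $\PP(V \oplus \C)$ which lie
on at most one member of $\A \cup \{H_{\infty}\}$. Let $\Pi \subset V$ be an
affine plane whose closure is transversal to all intersections of members of
$\A \cup \{ H_{\infty} \}$. By the Zariski-Lefschetz theorem \cite{HL},
$\pi_1(\Pi \cap X) \to P$ is an isomorphism.

We let $S$ be the blow-up of the closure of $\Pi$ at the points $\Pi \cap Z$.
The complement of $\Pi \cap X$ in $S$ has simple normal crossings. Its
components are the exceptional curves $F_Z$, the line at infinity $F_{\infty}$,
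and the strict transforms $F_H$ of the lines $\Pi \cap H$. We have
$[F_H] = [F_{\infty}] - \sum_{Z \subset H} [F_Z]$. The intersection numbers
are
\begin{equation} \label{eqinter}
\begin{gathered}
F_H^2 = 1 - n_H, \qquad F_Z^2 = -1, \qquad F_{\infty}^2 = 1, \\
F_H \cdot F_{\infty} = 1, \qquad F_H \cdot F_Z = 1 \mbox{ if } Z \subset H,
\end{gathered}
\end{equation}
and all the other ones vanish.

\begin{prop} \label{propplan}
Let $E$ be a $W$-equivariant logarithmic extension to $\overline{V}{}^{\circ}$
of the flat bundle of $\rho$. Assume that its restriction to the plane extends
to a logarithmic extension on $S$ which is a trivial bundle. Then $E$ is
trivial, and its connection is a KZ system with monodromy $\rho$.
\end{prop}

\begin{proof}
In a global frame on $S$, the connection form $\om_S$ is a matrix of
logarithmic 1-forms. Let $t_H$ be its residue along $F_H$, which is a constant
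matrix. The form $\om_S - \sum t_H \om_H$ has poles only along $F_{\infty}$ and
the $F_Z$. The classes of these curves are linearly independent, so its
residues vanish. Since $S$ has no holomorphic 1-form, we get
$\om_S = \sum t_H \om_H$. The residue along $F_Z$ is then $t_Z$, and it
commutes with $t_H$ for $H \supset Z$ because $F_H$ meets $F_Z$. It follows
that $\sum t_H\om_H$ is integrable on $X$.

This flat connection and the given one are isomorphic on $\Pi \cap X$, hence on
$X$. The isomorphism identifies the trivial bundle with $E$ on a disc
transversal to each $H$ and to $H_{\infty}$. By proposition \ref{propbase} (2),
it does so on all of $\overline{V}{}^{\circ}$. The complement of
$\overline{V}{}^{\circ}$ in projective space has codimension 2, so
$U = H^0(\overline{V}{}^{\circ},E)$ is the space of constant sections. Now $W$
acts on $E$, hence linearly on $U$. As it preserves the connection, we have
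$w t_H w^{-1} = t_{w(H)}$.
\end{proof}

\subsection{The general criterion}

Remove from $V$ the intersections of hyperplanes of $\A$ of codimension at
least 3, and blow up what remains of the subspaces $Z$. A \emph{Levelt
structure} on $\rho$ is a $W$-equivariant logarithmic extension of its flat
bundle to the resulting variety. We let $R_H$ and $R_Z$ denote its residues.
For $\rho$ of dimension $r$, we put
$$
\mu = \frac1r \sum_H \tr R_H, \qquad
\nu = \frac12 \Big( r \mu^2 + \sum_H (n_H - 1) \tr R_H^2 - \sum_Z \tr R_Z^2 \Big).
$$

We call a KZ system \emph{homogeneous} if $t_0$ has a single eigenvalue. Since
$t_0$ commutes with $W$ and the $t_H$, every KZ system is a direct sum of
homogeneous ones.

\begin{theo} \label{theoW}
A representation of $B$ is the monodromy of a homogeneous KZ system if and only
if it admits a Levelt structure such that
\begin{enumerate}
\item for all $Z$, $\tr R_Z = \sum_{H \supset Z} \tr R_H$ and
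$\tr R_Z^2 = \sum_{H \supset Z} \tr (R_Z R_H)$;
\item $\nu = 0$;
\item on some affine line meeting the $H \in \A$ at distinct points $u_H$, it
has a frame in which the connection form is $\sum A_H\, \dd u/(u - u_H)$, where
the $A_H$ are constant and $\sum A_H$ has a single eigenvalue.
\end{enumerate}
One can then take $t_H = A_H$. If only (1) and (3) hold, then $\nu$ is a
nonnegative integer.
\end{theo}

\begin{proof}
For a homogeneous KZ system, the trivial bundle is a Levelt structure with
$R_H = t_H$ and $R_Z = t_Z$. Conditions (1) and (3) are clear. Condition (2) is
the trace of the identity
\begin{equation} \label{eqcarre}
t_0^2 = \sum_Z t_Z^2 - \sum_H (n_H-1) t_H^2,
\end{equation}
which holds because two distinct hyperplanes contain exactly one $Z$.

Conversely, assume (1) and (3). The eigenvalue of $\sum A_H$ is $\mu$, so the
monodromy around $H_{\infty}$ has the single eigenvalue $\exp(-2\ii\pi\mu)$. We
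extend the bundle across $H_{\infty}$ by the Deligne extension with exponent
$-\mu$. This gives a $W$-equivariant logarithmic extension $E$ to
$\overline{V}{}^{\circ}$. By uniqueness of the Deligne extension, the frame of
(3) trivializes $E$ on the closure of the line. Then $E$ is trivial on all
nearby lines, so we can choose the plane $\Pi$ so that it contains such a line.
By proposition \ref{propbase} (2), $E$ and the Levelt structure define a
logarithmic extension $E_S$ to $S$.

We compute its Chern classes by proposition \ref{propbase} (3). First
$$
c_1(E_S) = \Big( \sum_H \tr R_H - r\mu \Big) [F_{\infty}]
+ \sum_Z \Big( \tr R_Z - \sum_{H \supset Z} \tr R_H \Big) [F_Z] = 0 .
$$
Next, the residue along $F_{\infty}$ is the sum of $-\mu$ and a nilpotent
endomorphism which commutes with the $R_H$ at the crossing points. Using
(\ref{eqinter}) we get
\begin{align*}
2 \ch_2(E_S) = {} & \sum_H (1-n_H) \tr R_H^2 - \sum_Z \tr R_Z^2
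+ 2 \sum_{Z \subset H} \tr(R_Z R_H) \\
& + r \mu^2 - 2 \mu \sum_H \tr R_H .
\end{align*}
By (1) and the definition of $\mu$, this equals $-2\nu$. Thus $c_2(E_S) = \nu$,
which is a nonnegative integer by lemma \ref{lemsurface}. If it is zero then
$E_S$ is trivial, and proposition \ref{propplan} provides a KZ system with
monodromy $\rho$. On the closure of the line of (3) its frame differs from the
given one by a constant matrix, hence we can take $t_H = A_H$.
\end{proof}

\subsection{Proof of theorem \ref{theoBn}}

We let $W = \mathfrak{S}_n$ act on $V = \C^n/\C(1,\dots,1)$. A KZ system with
irreducible monodromy is homogeneous. There are $\binom n3$ subspaces $Z$ of
the form $z_i = z_j = z_k$, and $3\binom n4$ of the form $z_i = z_j$,
$z_k = z_l$. Along the latter the arrangement has normal crossings, and we pull
back the extension to their blow-up. Then $R_Z = R_{ij} + R_{kl}$, and
condition (1) of theorem \ref{theoW} holds for these $Z$. We have
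$n_H = n - 2 + \binom{n-2}{2}$ and $\binom n2 \binom{n-2}{2} = 6 \binom n4$. By
equivariance, the equation $\nu = 0$ is therefore condition (2) of theorem
\ref{theoBn}, and the theorem follows.

\subsection{A remark on generic eigenvalues}

The numerical conditions always have a solution when the eigenvalues of the
local monodromies are monomials in independent parameters.

\begin{prop} \label{propgeneric}
Assume that the monodromy of $\rho$ around $F_{\infty}$ has a single
eigenvalue, and that the eigenvalues of the monodromies around all the boundary
curves of $S$ generate a torsion-free subgroup $G$ of $\C^{\times}$. Then there
is a homomorphism $L : G \to \C$ with $\exp(2\ii\pi L(g)) = g$. For any such
$L$, the corresponding Deligne extension satisfies (1) and (2) of theorem
\ref{theoW}.
\end{prop}

\begin{proof}
The group $G$ is free abelian, so $L$ exists. Let $F$ be a boundary curve of
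$S$. In the first homology group of a tubular neighborhood of $F$ with the
boundary removed, we have $\sum_{F'} (F \cdot F') \gamma_{F'} = 0$. The
meridian $\gamma_F$ is central in the fundamental group of this neighborhood,
so each generalized eigenspace of $\rho(\gamma_F)$ defines a local system
there. Let $p$ be its projector. Taking determinants on this local system and
applying $L$, we get
$$
\sum_{F'} (F \cdot F') \tr (p R_{F'}) = 0.
$$
We sum these relations over $p$, first as they are, and then after multiplying
by the eigenvalue of $R_F$ on the image of $p$. This yields
$$
\sum_{F'} (F \cdot F') \tr R_{F'} = 0, \qquad
\sum_{F'} (F \cdot F') \tr (R_F R_{F'}) = 0.
$$
For $F = F_Z$ these equations are (1). For $F = F_{\infty}$ the first one says
that the exponent at infinity is $-\mu$. The sum of the second ones over all
$F$ says that $\ch_2 = 0$, and we computed above that $\ch_2 = -\nu$.
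\end{proof}

\section{Reduction to the boundary curves} \label{sectbord}

Let $Y$ be a $W$-equivariant wonderful model \cite{DCP} of the arrangement
$\A \cup \{H_{\infty}\}$ in $\PP(V \oplus \C)$. It is obtained by blowing up
suitable intersections of hyperplanes, and $D = Y \setminus X$ has simple
normal crossings. The \emph{closed strata} are $Y$ and the nonempty
intersections of components of $D$. Each of them is a product of wonderful
models. In particular, a closed stratum is a simply connected projective
manifold, and its homology is spanned by the closed strata it contains.

The boundary of a closed stratum of positive dimension supports an effective
ample divisor. Indeed, on a wonderful model the pull-back of the sum of the
hyperplanes is nef and contains every boundary component. It suffices to add a
large multiple of it to an ample combination of boundary components.

\begin{prop} \label{propbord}
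A logarithmic extension $E$ on $Y$ which is trivial on all one-dimensional
closed strata is trivial.
\end{prop}

\begin{proof}
These curves span $H_2(Y)$, so $c_1(E) = 0$. By proposition \ref{propbase} (3)
and the projection formula, the class $\tr(\at(E)^2)$ is a constant multiple of
the sum of the Gysin images of the classes
$$
\tr\big(R_F \at(E|_F)\big) \in H^1(F,\Omega^1_F).
$$
Such a class vanishes on every one-dimensional stratum of $F$, because the
Atiyah class of a trivial bundle is zero. These strata span $H_2(F)$, so the
class is zero. Hence $\ch_2(E) = 0$ in $H^4(Y,\C)$.

We prove by induction on $d$ that $E$ is trivial on each closed stratum $Y'$ of
dimension $d$. Assume $d \geq 2$, and let $A = \sum a_F F$, with $a_F \geq 0$,
be an ample divisor supported on the boundary of $Y'$. Consider a saturated
subsheaf of rank $k$ of $E|_{Y'}$, with determinant $M$. The map
$M \to \Lambda^k E|_{Y'}$ vanishes only in codimension at least 2, so it is
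nonzero on each boundary component $F$ of $Y'$. Since $E|_F$ is trivial,
$M^{-1}|_F$ has a nonzero section. It follows that
$$
M \cdot A^{d-1} = \sum a_F\, M \cdot F \cdot A^{d-2} \leq 0 .
$$
Thus $E|_{Y'}$ is slope semistable, with $c_1 = 0$ and $\ch_2 = 0$. By
\cite{SIMPSON}, theorems 1 and 2, such a bundle is an iterated extension of
unitary flat bundles. As $Y'$ is simply connected these are trivial, and
$H^1(Y',\OO) = 0$, hence $E|_{Y'}$ is trivial.
\end{proof}

Theorem \ref{theolocal} follows. The forms $\om_H$ are logarithmic on $Y$, so
the trivial bundle of a KZ system is a logarithmic extension. Conversely, an
extension $E$ as in the theorem is trivial by proposition \ref{propbord}. As in
the proof of proposition \ref{propplan}, its connection form is
$\sum t_H \om_H$, and the action of $W$ on $H^0(Y,E)$ makes it a KZ system.

\section{Families of representations}

We fix the plane $\Pi$, with a base point in $\Pi \cap X$. The letter $F$ now
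runs over the boundary curves of $S$. All determinations of logarithms are
taken to be the same for hyperplanes in the same $W$-orbit, so that Deligne
extensions to $\overline{V}{}^{\circ}$ are $W$-equivariant.

\subsection{Deformations of a KZ system}

We call a KZ system $t$ \emph{nonresonant} if none of $t_H$, $t_Z$, $t_0$ has
two eigenvalues which differ by a nonzero integer. Its trivial bundle on $S$ is
then a Deligne extension. Every system close to $0$ is nonresonant.

\begin{lemma} \label{lemouvert}
Let $t$ be a nonresonant KZ system on $U$. On some neighborhood $\Omega$ of
$\rho_t$ in $\Hom(B,\GL(U))$ there are holomorphic maps
$\rho \mapsto g(\rho) \in \GL(U)$ and $\rho \mapsto t(\rho)$, where $t(\rho)$
is a KZ system on $U$, such that $g(\rho_t) = 1$, $t(\rho_t) = t$ and
$\rho = g(\rho) \rho_{t(\rho)} g(\rho)^{-1}$.
\end{lemma}

\begin{proof}
We extend the determinations of the logarithm given by $t$ to neighborhoods of
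the spectra of the $\rho_t(\gamma_F)$. The Deligne extensions then form a
holomorphic family of bundles on $S$, whose member at $\rho_t$ is trivial.
Since $H^1(S,\OO) = 0$, its global sections extend to the nearby members. These
are therefore trivial, and we identify their spaces of sections with the fiber
$U$ at the base point.

By proposition \ref{propplan} we get KZ systems with monodromy $\rho$, whose
residues are holomorphic in $\rho$, for some actions $w \mapsto w_{\rho}$ of
$W$ on the vector space $U$. If $b \in B$ lifts $w$, then $w_{\rho}$ is
determined by $\rho(b)$ and by the parallel transport along a path representing
$b$. It is thus holomorphic in $\rho$. The operator
$g(\rho) = \frac{1}{|W|} \sum_w w_{\rho} w^{-1}$ intertwines the two actions of
$W$ and equals 1 at $\rho_t$. Conjugating the residues by it gives $t(\rho)$.
\end{proof}

Let $\CC$ be an irreducible closed subvariety of $\Hom(B,\GL(U))$. We let
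$\CC^{\circ}$ be the set of its smooth points at which each $\rho(\gamma_F)$
has the largest possible number of distinct eigenvalues. It is a dense Zariski
open subset, and a connected manifold. On its universal cover
$\widetilde{\CC}$, the distinct eigenvalues are holomorphic functions. A
\emph{determination} on $\CC$ is a choice of holomorphic logarithms of these
functions. There are countably many determinations, and any choice of
logarithms at one point of $\widetilde{\CC}$ extends to a unique one. Each
determination gives a holomorphic family of Deligne extensions $E_c$ on $S$,
for $c \in \widetilde{\CC}$.

\begin{prop} \label{proptheta}
If $E_c$ is trivial for one $c \in \widetilde{\CC}$, then it is trivial for all
$c$ outside a nowhere dense closed analytic subset $\Theta$ of
$\widetilde{\CC}$.
\end{prop}

\begin{proof}
The Chern classes of $E_c$ do not depend on $c$, so they vanish. Fix a line
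$\ell$ as in lemma \ref{lemsurface}. By that lemma, $E_c$ is trivial if and
only if $E_c|_{\ell}$ is. As $E_c|_{\ell}$ has degree 0, this means that
$H^0(\ell, E_c|_{\ell}(-1)) = 0$. By the semicontinuity theorem this fails on
a closed analytic subset, which is proper by assumption.
\end{proof}

\subsection{Proof of theorem \ref{theocomp}}

If $t$ is a KZ system, then $h \mapsto \rho_{ht}$ is a holomorphic map from
$\C$ to the representation variety. Its image lies in one irreducible
component. This component is stable under conjugation and contains $\rho_0$,
which factors through $W$.

Conversely, let $\CC$ be a component which contains a representation $U$ of
$W$. By lemma \ref{lemouvert} applied to $t = 0$, some point of $\CC^{\circ}$
is the monodromy of a nonresonant system. The exponents of this system give a
determination to which proposition \ref{proptheta} applies. By proposition
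\ref{propplan}, a point of $\CC^{\circ}$ is KZ unless all its preimages lie in
$\Theta$. The intersection of the translates of $\Theta$ under the deck
transformations is a nowhere dense closed analytic subset, and it descends to
$\CC^{\circ}$. This proves the theorem.

The exceptional set cannot be omitted. For four lines in $\C^2$, Bolibrukh's
counterexample to the classical problem (see \cite{AB}) lies on a component
which contains the trivial representation.

\subsection{Proof of theorem \ref{theoKD}}

Let $\Sigma \subset \C^m$ be the Zariski closure of the set of exponents. Its
irreducible components are cones. They are permuted transitively by the
reorderings of eigenvalues, so they have the same dimension $d$. Let $\CC$ be
the Zariski closure of the set of conjugates of the $\rho_t$, for $t \in \K$.
It is irreducible. Let $\K' \subset \K$ be the dense open set of nonresonant
systems which lie on no other component. By lemma \ref{lemouvert}, the map
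$$
\GL(U) \times \K' \to \CC, \qquad (g,t) \mapsto g \rho_t g^{-1}
$$
is open. We write $e(\la) = (\exp(2\ii\pi\la_j))_j$.

(1) Let $T \subset (\C^{\times})^m$ be the Zariski closure of the set of lists
of eigenvalues of the $\rho(\gamma_H)$, for $\rho \in \CC$. Its components too
are permuted transitively by the reorderings. On a nonempty open subset of
$\CC$ these lists lie in $e(\Sigma)$, so $\dim T \leq d$. On the other hand,
$e(\Sigma) \subset T$ by continuity.

Let $\Sigma_0$ be a component of $\Sigma$. We choose $v \in \Sigma_0$ outside
the countably many rational linear hyperplanes which do not contain $\Sigma_0$.
The smallest subspace $N$ defined over $\Q$ which contains $v$ then contains
$\Sigma_0$. Since $\C v \subset \Sigma_0$, the variety $T$ contains the Zariski
closure of $e(\C v)$, which is the subtorus $e(N)$. Hence $\dim N \leq d$, and
$\Sigma_0 = N$. We also see that the components of $T$ are the tori $e(N)$.

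(2) Consider the determinations on $\CC$ to which proposition \ref{proptheta}
applies. The union of $\CC \setminus \CC^{\circ}$ and of the images of their
sets $\Theta$ is meagre in $\CC$, and stable under conjugation. By openness,
the systems $t \in \K'$ such that $\rho_t$ belongs to it form a meagre set. We
take $t \in \K'$ outside this set, and such that $e(\la)$ lies on a single
component $e(N)$ of $T$.

The ordered eigenvalues define a morphism from a connected finite \'etale cover
of $\CC^{\circ}$ to $e(N)$, which sends a point above $\rho_t$ to $e(\la)$.
This is a dominant morphism between smooth varieties. The image $\Lambda$ of
the fundamental group has therefore finite index in
$\pi_1(e(N)) = N \cap \Z^m$. Let $k \in \Lambda$, and follow the determination
given by $t$ along a loop with image $k$. We come back to $\rho_t$ with
exponents $\la + k$. By the choice of $t$, the corresponding point of
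$\widetilde{\CC}$ is not in $\Theta$. Proposition \ref{propplan} gives the
required system.

(3) Let $\varphi$ be the morphism on $\CC$ given by the coefficients of the
characteristic polynomials of the $\rho(\gamma_H)$, and let
$\psi(\rho) = (\varphi(\rho), \tr \rho(b))$. By (1), the image of $\varphi$ has
dimension $d$. By assumption, $t \mapsto \psi(\rho_t)$ takes finitely many
values on the general members of $\K$ with given exponents, so it has rank at
most $d$. By openness, $\psi$ has generic rank at most $d$ on $\CC$. Therefore
$\tr \rho(b)$ is algebraic over the subfield of $\C(\CC)$ generated by the
coordinates of $\varphi$, which are symmetric functions of the $q_j$. This
concludes the proof of the theorem.

\section{Two examples}

\subsection{Irreducibility is not sufficient}

Let $n \geq 5$ be odd, and let $e_1,\dots,e_n$ be anticommuting involutions of
a vector space of dimension $r = 2^{(n-1)/2}$. The formula
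$\sigma_i \mapsto (1 + e_i e_{i+1})/\sqrt{2}$ defines the spin representation
of $\mathcal{B}_n$. Its restriction $\rho$ to the pure braid group sends the
standard generators to the $\pm e_i e_j$. It is irreducible and has finite
image. Its restriction to a general line is irreducible too, hence Fuchsian by
the theorem of Bolibrukh and Kostov.

\begin{prop} \label{propspin}
The representation $\rho$ is not KZ, even for $W = 1$.
\end{prop}

\begin{proof}
Assume $\rho = \rho_t$. Let $Z$ be an intersection of hyperplanes, of any
codimension. Zooming in at a general point of $Z$ makes the connection converge
to $\sum_{H \supset Z} t_H \om_H$, without changing the character of its local
monodromy. So the monodromy of this partial system has the same composition
factors as the restriction of $\rho$ to the parabolic subgroup attached to $Z$.

For $Z = \{ z_1 = z_2,\ z_3 = \dots = z_n \}$ there are two such factors, the
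eigenspaces of $e_1e_2$ for $\pm\ii$. The generalized eigenspaces of $t_{12}$
are subsystems, so $t_{12}$ has exactly two eigenvalues. They are real, and
have multiplicity $r/2$. The traceless part $u_{ij}$ of each $t_{ij}$ thus has
eigenvalues $\pm x_{ij}$, with $x_{ij} > 0$.

The four joint eigenspaces of $e_1e_2$ and $e_3e_4$ have the same dimension,
hence $\tr(u_{12}u_{34}) = 0$. For $Z = \{ z_1 = z_2 = z_3 \}$, the composition
factors have dimension 2, and each of the three generators has both eigenvalues
$\pm \ii$ on each of them. So $u_{12},u_{13},u_{23}$ have trace 0 on every
generalized eigenspace of their sum, which is therefore nilpotent. The same
holds for all indices. Finally $\sum u_{ij} = 0$ by irreducibility. The trace
of (\ref{eqcarre}) for the system $u$ now reads $(n-3) r \sum x_{ij}^2 = 0$,
a contradiction.
\end{proof}

\subsection{The trace identities are not sufficient}

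Let $\rho$ be the symmetric square of the representation
$\mathcal{B}_3 \to \mathrm{SL}_2(\Z)$. The center acts trivially and
$\sigma_1^2$ is unipotent, so there is a Levelt structure with nilpotent
residues. It satisfies (1) and (2) of theorem \ref{theoBn}. The closure of a
line as in (3) maps isomorphically to the base of the Legendre family of
elliptic curves, and the extension is the canonical one. It contains the square
of the Hodge line bundle, which has degree 1, so it is not trivial. Thus (3)
fails for this Levelt structure, and is not a consequence of (1) and (2).

\begin{thebibliography}{99}

\bibitem{AB} D.V. Anosov, A.A. Bolibruch, {\it The Riemann-Hilbert problem},
Aspects of Mathematics E22, Vieweg, 1994.

\bibitem{AOMOTO} K. Aomoto, {\it Fonctions hyperlogarithmiques et groupes de
monodromie unipotents}, J. Fac. Sci. Univ. Tokyo {\bf 25} (1978), 149--156.

\bibitem{BP} M. de Borbon, D. Panov, {\it The Hirzebruch quadratic form of a
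hyperplane arrangement and flat logarithmic connections}, arXiv:2601.15430.

\bibitem{BMR} M. Brou\'e, G. Malle, R. Rouquier, {\it Complex reflection
groups, braid groups, Hecke algebras}, J. Reine Angew. Math. {\bf 500} (1998),
127--190.

\bibitem{DCP} C. De Concini, C. Procesi, {\it Wonderful models of subspace
arrangements}, Selecta Math. {\bf 1} (1995), 459--494.

\bibitem{DELIGNE} P. Deligne, {\it \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DRINFELD} V.G. Drinfeld, {\it Quasi-Hopf algebras}, Leningrad Math. J.
{\bf 1} (1990), 1419--1457.

\bibitem{EK} H. Esnault, M. Kerz, {\it Local systems with quasi-unipotent
monodromy at infinity are dense}, arXiv:2101.00487.

\bibitem{EV} H. Esnault, E. Viehweg, {\it Logarithmic de Rham complexes and
vanishing theorems}, Invent. Math. {\bf 86} (1986), 161--194.

\bibitem{EVAR} P. Etingof, A. Varchenko, {\it Periodic and quasi-motivic
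pencils of flat connections}, preprint, 2024.

\bibitem{HAIN} R. Hain, {\it On a generalization of Hilbert's 21st problem},
Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 609--627.

\bibitem{HL} H. Hamm, L\^e D.T., {\it Un th\'eor\`eme de Zariski du type de
Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973), 317--355.

\bibitem{KM} M. Kapovich, J. Millson, {\it On representation varieties of Artin
groups, projective arrangements and the fundamental groups of smooth complex
algebraic varieties}, Publ. Math. IH\'ES {\bf 88} (1998), 5--95.

\bibitem{KOHNO87} T. Kohno, {\it Monodromy representations of braid groups and
Yang-Baxter equations}, Ann. Inst. Fourier {\bf 37} (1987), 139--160.

\bibitem{KOHNO88} T. Kohno, {\it Linear representations of braid groups and
classical Yang-Baxter equations}, Contemp. Math. {\bf 78} (1988), 339--363.

\bibitem{LEVELT} A.H.M. Levelt, {\it Hypergeometric functions}, Indag. Math.
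{\bf 23} (1961), 361--403.

\bibitem{MARIN} I. Marin, {\it Knizhnik-Zamolodchikov bundles are topologically
trivial}, arXiv preprint, 2008.

\bibitem{NEGAMI} H. Negami, {\it Long-Moody construction of braid group
representations and Haraoka's multiplicative middle convolution for KZ-type
equations}, arXiv:2503.14840.

\bibitem{OHTSUKI} M. Ohtsuki, {\it A residue formula for Chern classes
associated with logarithmic connections}, Tokyo J. Math. {\bf 5} (1982),
13--21.

\bibitem{PANOV} D. Panov, {\it Polyhedral K\"ahler manifolds}, Geom. Topol.
{\bf 13} (2009), 2205--2252.

\bibitem{SIMPSON} C. Simpson, {\it Higgs bundles and local systems}, Publ.
Math. IH\'ES {\bf 75} (1992), 5--95.

\end{thebibliography}

\end{document}
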